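# Dimension-free maximal inequalities for rotation-invariant measures: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criado and Soria proved that the centered maximal operator of a radial density has dimension-free $L^p$ bounds, $p>1$, if the density is essentially constant on dyadic annuli. We replace this sufficient condition by a necessary and sufficient one. For every rotation-invariant Radon measure on $\mathbb R^n$, we determine the weak $(p,p)$ norm of the maximal operator up to a factor depending only on $p$. We then obtain dimension-free bounds for all radial doubling densities and all increasing densities. We also find the exact range of exponents for every radial log-concave density, and the critical exponent for the weights $|x|^{-\alpha n}$.

## 1. Introduction

For a nonzero Radon measure $\mu$ on $\mathbb R^n$ and $x\in\operatorname{supp}\mu$, let
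$$M_\mu f(x)=\sup_{R>0}\frac1{\mu(B(x,R))}\int_{B(x,R)}|f|\,d\mu ,$$
where the balls are open and Euclidean. Write $W_p(\mu)$ for the norm of $M_\mu:L^p(\mu)\to L^{p,\infty}(\mu)$, and $W_p^{\rm rad}(\mu)$ for the same norm on radial functions.

A *profile* is a locally integrable function $w\ge0$ on $(0,\infty)$ that is not a.e. zero. It defines measures $d\mu_n=w(|x|)\,dx$ on each $\mathbb R^n$. If these are locally finite for $n\ge N$, put
$$\mathcal P(w)=\Big\{p\in(1,\infty):\ \sup_{n\ge N}\|M_{\mu_n}\|_{L^p(\mu_n)\to L^p(\mu_n)}<\infty\Big\}.$$
By the Besicovitch covering theorem, finitely many dimensions never matter. We assume $n\ge3$ throughout.

### Previously known results

Stein proved that $\mathcal P(1)=(1,\infty)$; see [SS]. The main dimension-free theorem of Criado and Soria [CS, Theorems 3.2–3.4] says that $\mathcal P(w)=(1,\infty)$ if the $\mu_n$ are uniformly weakly doubling. They show that this hypothesis is equivalent to
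$$\operatorname*{ess\,sup}_{[t,2t]}w\le\beta\operatorname*{ess\,inf}_{[t,2t]}w\qquad(t>0).\tag{CS}$$
To my knowledge this is the most general sufficient condition in the literature. The other relevant results are as follows.

* Dimension-free weak $(1,1)$ bounds **on radial functions** hold for Lebesgue measure [MS], for increasing profiles (Infante; see [CS]), and under (CS).
* For finite measures with bounded decreasing profile, dimension-free bounds fail for $p$ near $1$ [A, C, AP1].
* Criado and Sjögren [CSj] proved that $\mathcal P(e^{-t^a})=\emptyset$ for $a>0$. For $w=\mathbf 1_{(0,1]}$ they proved failure for $p<2$, and dimension-free bounds for $p>2$ **on radially decreasing functions**.
* For $|x|^{-\alpha n}dx$ with $1/2<\alpha<1$, dimension-free bounds fail for all finite $p$ [AP2, CS].
* Under (CS), $W_1(\mu_n)=O(n\log n)$ [NT, CS]. For Lebesgue measure, the bound $O(n)$ of [SS] was recently improved to $O(\sqrt n\log n)$ [W].

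### New results

Let $\mu$ be rotation invariant, let $\nu$ be its image under $x\mapsto|x|$, and let $\sigma$ be normalized surface measure. Define
$$K_{r,R}(t)=\sigma\{\theta\in\mathbb S^{n-1}:|t\theta-re_1|<R\},\qquad S_{r,R}=\{t\ge0:\ r^2-R^2<t^2\le r^2\}.$$
The kernel $K_{r,R}$ does not depend on $\mu$; it is given explicitly in (3.1). For $1\le p<\infty$ set
$$[\mu]_p=\max\Bigg\{1,\ \sup_{0<r\in\operatorname{supp}\nu,\ R>0}\ \nu(S_{r,R})^{1/p}\,\frac{\|K_{r,R}\|_{L^{p'}(\nu)}}{\|K_{r,R}\|_{L^1(\nu)}}\Bigg\}.$$

**Theorem 1.** *For $1<p<\infty$ there is a constant $c_p$, depending only on $p$, such that every nonzero rotation-invariant Radon measure $\mu$ on $\mathbb R^n$ satisfies*
$$[\mu]_p\le W_p(\mu)\le 8c_p\,[\mu]_p .$$
*For $1\le p<\infty$ we have $[\mu]_p\le W_p^{\rm rad}(\mu)\le8[\mu]_p$. For $p>1$, the $L^p(\mu)$ norm of $M_\mu$ is at most $c_p$ times its norm on radial functions.*

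Interpolating with $L^\infty$, we see that **the conclusion of the Criado–Soria theorem holds for a family $(\mu_n)$ of rotation-invariant measures if and only if $\sup_n[\mu_n]_p<\infty$ for every $p>1$.** The measures may be singular and may vary arbitrarily with $n$.

The next three theorems show that this criterion can be used in concrete cases. Put $d\omega=w(t)\,dt/t$. Call $w$ *left doubling at $r$*, with constant $D\ge2$, if
$$\omega([re^{-2h},r])\le D\,\omega([re^{-h},r])\qquad(0<h\le1).$$

**Theorem 2.**

*(a) If $w$ is left doubling at every $r>0$ with constant $D$, then $\mathcal P(w)=(1,\infty)$.*

*(b) If $w$ vanishes on $(b,\infty)$ and is left doubling at every $r\le b$ with constant $D$, then $\mathcal P(w)\supset(2,\infty)$.*

*In both cases $\mu_n$ is locally finite for $n\ge N(D)$, and the bounds depend only on $D$ and $p$.*

Part (a) contains (CS). It also covers every nondecreasing profile, such as $e^{t^2}$.

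It further covers every $w$ for which $w(|x|)dx$ is doubling in a single dimension. Indeed, take a maximal disjoint family of balls inscribed in the annulus $\{re^{-h}<|x|<r\}$. Their dilates by an absolute factor cover $\{re^{-2h}<|x|<r\}$, so doubling implies left doubling. In particular (a) applies to $|1-t|^{-\alpha}$, $0<\alpha<1$, the example given in [CS, §4.1] of a profile outside their class.

**Theorem 3.** *Let $w$ be nonincreasing, with $\mu_n$ locally finite for large $n$. Suppose that (CS) fails.*

*(a) Then $W_2(\mu_n)\to\infty$. Hence, for nonincreasing profiles, (CS) is equivalent to a dimension-free $L^p$ bound for any single $p\in(1,2]$.*

*(b) Suppose also that $s\mapsto\log w(e^s)\in[-\infty,\infty)$ is concave, and let $b=\sup\{t:w(t)>0\}$. Then $\mathcal P(w)=(2,\infty)$ if*
$$b<\infty\quad\text{and}\quad \sup_{0<h\le1}\frac{w(be^{-2h})}{w(be^{-h})}<\infty,\tag{1.1}$$
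*and $\mathcal P(w)=\emptyset$ otherwise.*

Part (b) applies to every nonconstant radial log-concave density. For Lebesgue measure on the unit ball it gives dimension-free bounds **on all functions** exactly when $p>2$. The same holds for $(1-|x|^2)_+^a$, $a>0$.

**Theorem 4.** *Let $d\mu_n=|x|^{-\alpha n}dx$ with $0<\alpha<1$. Put $p_\alpha=\frac{1-\alpha}{1-2\alpha}$ if $\alpha<\frac12$, and $p_\alpha=\infty$ otherwise. The $L^p$ norms of $M_{\mu_n}$ are bounded in $n$ if $p>p_\alpha$, and tend to infinity if $1<p<p_\alpha$.*

We also improve the endpoint bound in the original class of Criado and Soria.

**Theorem 5.** *Under (CS), for $n\ge N(\beta)$, $W_1(\mu_n)$ is comparable to the weak $(1,1)$ constant of Lebesgue measure on $\mathbb R^n$, with constants depending only on $\beta$. By [W], therefore, $W_1(\mu_n)\le C_\beta\sqrt n\log n$.*

We do not decide the case $p=p_\alpha$ of Theorem 4. The bound from [W] is used only in the last sentence of Theorem 5.

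## 2. Reduction to radial functions

Let $\mathcal Cg(\theta)$ be the supremum of the averages of $|g|$ over spherical caps centered at $\theta$. The following statement is raised as a question in [AP2, §2]. We prove it by adapting Stein's square function argument [S] and his method of rotations (see [SS]).

**Proposition 2.1.** *For $1<p<\infty$, $\|\mathcal Cg\|_{L^p(\mathbb S^{n-1})}\le c_p\|g\|_{L^p(\mathbb S^{n-1})}$, with $c_p$ independent of $n$.*

*Proof.* By density and Fatou's lemma, it suffices to treat continuous $g\ge0$. Let $A_zg(\theta)$ be the mean of $g$ over $\{\eta:\eta\cdot\theta=1-z\}$, and let $A_*g=\sup_{0<z\le1}|A_zg|$. Caps larger than a hemisphere have measure at least $1/2$, so
$$\mathcal Cg\le A_*g+2\|g\|_1.$$
Fix an integer $m\ge1$ with $q:=1+\frac1{2m}<p$, and put $k=2m+2$.

*Step 1: $A_*$ is bounded on $L^p(\mathbb S^k)$.* Constants in this step may depend on $m$. On spherical harmonics of degree $\ell$, the operator $A_z$ is multiplication by
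$$\rho_\ell(z)=P_\ell^{(m,m)}(1-z)\Big/\binom{\ell+m}{m}.$$
We use two classical facts about Jacobi polynomials [Sz, (4.21.7) and Theorem 7.32.2]. For $a\ge0$ and $0\le z\le1$,
$$\big(P_j^{(a,a)}\big)'=\tfrac{j+2a+1}2P_{j-1}^{(a+1,a+1)},\qquad |P_j^{(a,a)}(1-z)|\le C_a\frac{(1+j)^a}{(1+j^2z)^{a/2+1/4}}.$$
They give $|z^m\rho_\ell^{(m)}(z)|\le C(\ell^2z)^m(1+\ell^2z)^{-m-1/4}$. By Parseval's identity,
$$Gg=\Big(\int_0^1|z^m\partial_z^mA_zg|^2\,\frac{dz}z\Big)^{1/2}$$
satisfies $\|Gg\|_2\le C\|g\|_2$ for polynomials $g$. Being sublinear, $G$ extends continuously to $L^2$.

On any interval $J$ we have the elementary Sobolev inequality
$$\sup_J|F|\le C\Big(|J|^{-1}\int_J|F|+|J|^{m-1/2}\|F^{(m)}\|_{L^2(J)}\Big).$$
Apply it to $F(v)=A_vg(\theta)$ on $J=[(1-\varepsilon/2)z,z]$. Since $z^{-1}\int_{z/2}^zA_v|g|\,dv\le C\,\mathcal Cg$, we get
$$A_*g\le C\big(\varepsilon^{-1}\mathcal Cg+\varepsilon^{m-1/2}Gg\big)\qquad(0<\varepsilon\le1).$$
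By uniform approximation, this holds a.e. for every continuous $g$.

Let $h$ be continuous with $0\le h\le1$, and let $0<\lambda\le1$. Take $\varepsilon=\lambda^{1/(2m)}$. The weak $(1,1)$ bound for $\mathcal C$ on $\mathbb S^k$ gives
$$\sigma\{A_*h>\lambda\}\le C\big(\varepsilon^{-1}\lambda^{-1}+\varepsilon^{2m-1}\lambda^{-2}\big)\|h\|_1\le C\lambda^{-q}\|h\|_1 .$$
For continuous $g\ge0$ and any $\lambda>0$, we have $g\le\lambda+\sum_{j\ge0}2^j\lambda h_j$, where $h_j=\min\{1,(2^{-j}g/\lambda-1)_+\}$. Hence
$$\sigma\{A_*g>3\lambda\}\le\sum_{j\ge0}\sigma\{A_*h_j>2^{-j}(j+1)^{-2}\}\le C\sum_{j\ge0}2^{jq}(j+1)^{2q}\,\sigma\{g>2^j\lambda\}.$$
Integrating against $\lambda^{p-1}d\lambda$ completes Step 1, because $p>q$.

*Step 2: higher dimensions.* Let $n-1\ge k$ and regard $\mathbb S^k$ as a subset of $\mathbb S^{n-1}$. Let $U\in O(n)$ and $\xi\in\mathbb S^k$ be independent and uniformly distributed. Then $U\xi$ is uniform on $\mathbb S^{n-1}$. Given $U\xi=\theta$, the space $U(\xi^\perp\cap\mathbb R^{k+1})$ is a uniformly distributed $k$-dimensional subspace of $\theta^\perp$. Thus
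$$A_zg(\theta)=\mathbb E\big[A_z^{\mathbb S^k}(g\circ U)(\xi)\ \big|\ U\xi=\theta\big].$$
Jensen's inequality and Step 1 give
$$\|A_*g\|_p^p\le\mathbb E\big[A_*^{\mathbb S^k}(g\circ U)(\xi)^p\big]\le C\,\mathbb E[g(U\xi)^p]=C\|g\|_p^p.$$
The finitely many cases $n-1<k$ follow from the Hardy–Littlewood theorem. ∎

For $r\in\operatorname{supp}\nu$ define
$$\mathcal Th(r)=\sup_{R>0}\frac{\int K_{r,R}|h|\,d\nu}{\int K_{r,R}\,d\nu}.$$
If $f(x)=h(|x|)$, then $M_\mu f(x)=\mathcal Th(|x|)$.

**Corollary 2.2.** *For $1<p<\infty$, the weak and strong $(p,p)$ norms of $M_\mu$ are at most $c_p$ times the corresponding norms on radial functions.*

*Proof.* Put $f_t(\theta)=f(t\theta)$ and $h_\theta(t)=\mathcal Cf_t(\theta)$. The set $\{\eta:t\eta\in B(r\theta,R)\}$ is a cap centered at $\theta$, possibly empty or the whole sphere. Its measure is $K_{r,R}(t)$. Polar coordinates therefore give
$$M_\mu f(r\theta)\le\mathcal Th_\theta(r).$$
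Apply the weak or strong bound for $\mathcal T$ at each fixed $\theta$, and integrate its $p$-th power in $\theta$. It remains to note that, by Proposition 2.1,
$$\iint h_\theta(t)^p\,d\sigma(\theta)\,d\nu(t)\le c_p^p\|f\|^p_{L^p(\mu)}.\qquad∎$$

## 3. The kernel

Fix $r,R>0$, and write $K=K_{r,R}$, $S=S_{r,R}$, $c=r^2-R^2$ and $Z=\int K\,d\nu$. Let $\Phi(u)=\sigma\{\theta_1>u\}$. On $(-1,1)$, the function $\varphi=-\Phi'$ is a constant multiple of $(1-u^2)^{(n-3)/2}$. We have
$$K(t)=\Phi(u(t)),\qquad u(t)=\frac{t^2+c}{2rt}\qquad(t>0).\tag{3.1}$$
Also $K(0)=1$ if $c<0$, and $K(0)=0$ otherwise.

Since $\varphi$ is log-concave, so is $\Phi$. Hence $H=\varphi/\Phi$ is nondecreasing on $(-\infty,1)$, where we set $H=0$ on $(-\infty,-1]$. Moreover,
$$(1-u)H(u)\le\frac{n-1}2\quad(u<1),\qquad (1-u)H(u)\ge\frac{(n-1)u}{1+u}\quad(0\le u<1).\tag{3.2}$$
For the first bound, use $1+v\ge1+u$ in $\Phi(u)=\int_u^1\varphi(v)\,dv$. For the second, use
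$$u\Phi(u)\le\int_u^1v\varphi(v)\,dv=\frac{(1-u^2)\varphi(u)}{n-1}.$$
The function $K$ is locally Lipschitz on $(0,\infty)$, and a.e. on $\{K>0\}$
$$-\frac{tK'(t)}{K(t)}=H(u(t))\Big(\frac tr-u(t)\Big).\tag{3.3}$$

**Lemma 3.1.**

*(i) $K(r)>0$, and the sets $\{K>\tau\}$ are intervals. $K$ is nonincreasing on $S\cup[r,\infty)$ and nondecreasing on $[0,r]\setminus S$. In particular $K(r)\nu(S)\le Z$.*

*(ii) $t^{n/2}K(t)$ is nondecreasing on $(0,r]$.*

*(iii) Let $r=1$, $0<t<1$, $\delta=1-t^2$ and $T=\sqrt{1+\delta}$. Then $K(t)\le(2+3n\delta)\,T^nK(T)$.*

*Proof.* Part (i) follows from (3.1). Part (ii) follows from (3.3) and the first bound in (3.2).

For (iii) we may assume $u(t)<1$. Put $u=\max\{u(t),0\}$ and $v=(tu+\delta)/T$. Since $u(T)=(t\,u(t)+\delta)/T\le v$, we have
$$K(t)\le2\Phi(u),\qquad K(T)\ge\Phi(v).$$
So we may assume $v>u$. Expanding gives
$$T^2(1-v^2)=1-u^2+\delta(t-u)^2\ge1-u^2 .$$
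Hence $v<1$, $\varphi(u)\le T^n\varphi(v)$, and $v^2-u^2\le\delta(1-v^2)$.

We claim that $v-u\le3\delta(1-v)$. For $v\ge\frac12$ this follows from the last inequality. For $v<\frac12$ it follows from $v\le u+\delta$. Now (3.2) gives
$$\Phi(u)-\Phi(v)\le(v-u)\varphi(u)\le3\delta\,T^n(1-v)H(v)\Phi(v)\le\tfrac32n\delta\,T^n\Phi(v),$$
which proves (iii). ∎

## 4. Proof of Theorem 1

By Corollary 2.2, it suffices to show that $[\mu]_p\le W_p^{\rm rad}(\mu)\le8[\mu]_p$.

### The lower bound

Testing on the indicator of a centered ball shows that $W_p^{\rm rad}\ge1$. Fix $0<r\in\operatorname{supp}\nu$ and $R>0$. Let $h\ge0$ be a bounded nondecreasing function of $K$. We claim that
$$\mathcal Th(\rho)\ge\frac1Z\int hK\,d\nu\qquad\text{for all }\rho\in S\cap\operatorname{supp}\nu.\tag{4.1}$$
The idea of moving the center toward the origin comes from [CSj, Lemma 3.2], which treats indicators of balls.

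We choose $\widetilde K=K_{\rho,\widetilde R}\le K$ so that, on $\{K>0\}$, both $K$ and $Q=\widetilde K/K$ are nonincreasing functions of the same variable.

* **Case $c\ge0$.** Take $\widetilde R^2=\rho^2-c>0$. Then $\widetilde K=\Phi(au)$, with $a=r/\rho\ge1$ and $u=u(t)>0$. Until it vanishes, $Q=\Phi(au)/\Phi(u)$ has logarithmic derivative $H(u)-aH(au)\le0$ in $u$. So $K$ and $Q$ are nonincreasing in $u$.
* **Case $c<0$, $\rho>0$.** Take $\widetilde R^2=\rho^2-c\rho/r$. Then $\widetilde K(t)=\Phi(u(t)+at)$, with $a=\frac1{2\rho}-\frac1{2r}\ge0$. Here $u'>0$. Until it vanishes, $Q$ has logarithmic derivative $H(u)u'-H(u+at)(u'+a)\le0$ in $t$. So $K$ and $Q$ are nonincreasing in $t$.
* **Case $c<0$, $\rho=0$.** Take $\widetilde R=R-r$. Then $Q=\mathbf 1_{[0,R-r)}$, and again both functions are nonincreasing in $t$.

Chebyshev's integral inequality for the probability measure $dP=K\,d\nu/Z$ gives
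$$\frac{\int h\widetilde K\,d\nu}{\int\widetilde K\,d\nu}=\frac{\int hQ\,dP}{\int Q\,dP}\ge\int h\,dP .$$
This proves (4.1). Consequently
$$\nu(S)^{1/p}\,\frac1Z\int hK\,d\nu\le W_p^{\rm rad}(\mu)\,\|h\|_{L^p(\nu)}.$$
If $p>1$, take $h=K^{p'-1}$. If $p=1$, take $h=\mathbf 1_{\{K>\tau\}}$ and let $\tau\uparrow\|K\|_{L^\infty(\nu)}$. In both cases we obtain $[\mu]_p\le W_p^{\rm rad}(\mu)$.

### The upper bound

As in [MS], we compare with the uncentered maximal operator $\mathcal N$ of $\nu$ over intervals. It is classical that $\mathcal N$ has weak $(1,1)$ norm at most $2$, for every Radon measure on the line. So it suffices to prove, for $h\ge0$,
$$\mathcal Th(r)\le4[\mu]_p\,\big(\mathcal N(h^p)(r)\big)^{1/p}.\tag{4.2}$$
This is clear for $r=0$. Let $r>0$ and fix $R$. Let $I_\tau=\{K>\tau\}$, and let $J_\tau$ be the smallest interval containing $I_\tau$ and $r$. By Lemma 3.1(i), $J_\tau\setminus I_\tau\subset S$. We have
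$$\int Kh\,d\nu=\int_0^1\!\int_{I_\tau}h\,d\nu\,d\tau,\qquad Z=\int_0^1\nu(I_\tau)\,d\tau .$$

Call $\tau$ *good* if $\nu(J_\tau)\le2\nu(I_\tau)$. For good $\tau$ we have $\int_{I_\tau}h\,d\nu\le2\nu(I_\tau)\,\mathcal Nh(r)$. So the good levels contribute at most $2Z\,\mathcal Nh(r)$.

For every other $\tau$ we have $\nu(J_\tau)\le2\nu(J_\tau\setminus I_\tau)\le2\nu(S)$. These intervals are nested. If there are any, their union $J$ is an interval containing $r$, with $\nu(J)\le2\nu(S)$. By Hölder's inequality, these levels contribute at most
$$\int_JKh\,d\nu\le\|K\|_{L^{p'}(\nu)}\big(2\nu(S)\,\mathcal N(h^p)(r)\big)^{1/p}\le2[\mu]_p\,Z\,\big(\mathcal N(h^p)(r)\big)^{1/p}.$$
Since $\mathcal Nh\le(\mathcal N(h^p))^{1/p}$, this proves (4.2) and Theorem 1. ∎

### A convenient form of the criterion

Write
$$F(t)=\nu([0,t]),\qquad r_j=re^{-j/n},\qquad Y(t)=K(t)F(r)/Z.$$
Radii with $F(r)=0$ contribute nothing to $[\mu]_p$ and are ignored below.

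**Lemma 4.1.** *For $1<p<\infty$,*
$$[\mu]_p^{p'}\le e^{p'/2}+\sup_{r,R}\frac1{F(r)}\int_{[0,r_1]}Y^{p'}d\nu .$$

*Proof.* The $p'$-th power of the expression in the supremum defining $[\mu]_p$ is
$$\int\Big(\frac{K\,\nu(S)}Z\Big)^{p'-1}\frac KZ\,d\nu.$$
For $t>r_1$, Lemma 3.1(i) and (ii) give $K(t)\nu(S)\le e^{1/2}K(r)\nu(S)\le e^{1/2}Z$. For $t\le r_1$, use $\nu(S)\le F(r)$. ∎

The quantity $[\mu]_p$ is unchanged if $\mu$ is dilated or multiplied by a constant. We use this freely.

## 5. Proof of Theorem 2

Normalize so that $d\nu=t^nd\omega$, and put $\kappa=\log_2D$. Suppose that $w$ is left doubling at all points of $(0,r]$. Then
$$\omega([re^{-Lh},r])\le D^{2+Lh}L^\kappa\,\omega([re^{-h},r])\qquad(0<h\le1,\ L\ge1).\tag{5.1}$$
For $Lh\le1$ this follows by iterating the doubling condition at $r$. For $Lh>1$, also sum the bounds $\omega([re^{-i-1},re^{-i}])\le D^i\omega([r/e,r])$ over $0\le i<Lh$.

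Fix $0<\varepsilon\le\frac12$ and let $n\ge2\varepsilon^{-1}\log D$. By (5.1) with $h=1/n$,
$$F(r_j)\le r^n\sum_{i\ge j}e^{-i}\,\omega([r_{i+1},r])\le Ce^{-(1-\varepsilon)j}\,r^n\omega([r_1,r])\qquad(j\ge0),$$
where $C=C(D,\varepsilon)$. In particular $\mu_n$ is locally finite. Since $r^n\omega([r_1,r])\le e\,\nu([r_1,r])$, we obtain
$$F(r)\le C\nu([r_1,r]),\qquad F(r_j)\le Ce^{-(1-\varepsilon)j}F(r).\tag{5.2}$$
By Theorem 1, Lemma 4.1 and interpolation, it suffices to bound
$$\sum_{j\ge1}e^{-(1-\varepsilon)j}\sup_{r_{j+1}<t\le r_j}Y(t)^{p'}\tag{5.3}$$
uniformly, for each $p$ in the stated range. Fix $j\ge1$ and $t\in(r_{j+1},r_j]$.

**Part (b).** By Lemma 3.1(ii), $K\ge e^{-(j+1)/2}K(t)$ on $[r_1,r]$. Hence $Z\ge e^{-(j+1)/2}K(t)\,\nu([r_1,r])$, and (5.2) gives $Y(t)\le Ce^{j/2}$. If $p>2$, choose $\varepsilon<1-p'/2$. Then (5.3) is bounded.

**Part (a).** Take $\varepsilon=\frac12$ and dilate so that $r=1$. Let $\delta$ and $T$ be as in Lemma 3.1(iii). Then $1/n\le\delta\le2(j+1)/n$, so
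$$\frac1{4n}\le\log T\le\min\Big\{\frac{j+1}n,\frac{\log2}2\Big\}.$$
Put $h=1/(4n)$. Since $K$ is nonincreasing on $[1,\infty)$,
$$Z\ge e^{-1/4}\,T^nK(T)\,\omega([Te^{-h},T]).$$
Apply (5.1) at the point $T$, with $Lh=\log T+1/n\le1$. Then $L\le4(j+2)$, and with (5.2) we get
$$F(1)\le C\omega([r_1,1])\le Cj^\kappa\,\omega([Te^{-h},T]).$$
Lemma 3.1(iii) now gives $Y(t)\le Cj^{\kappa+1}$. So (5.3) is bounded for every $p>1$. ∎

## 6. Proof of Theorem 3

We take $w$ to be left continuous, and hence upper semicontinuous.

**Lemma 6.1.** *Let $w$ be nonincreasing and $1<p<\infty$. Suppose that, along a sequence $n\to\infty$, we have $[\mu_n]_p\le A$, and that there are radii $r=r(n)$ with $w(r)>0$ and*
$$t^{3n/4}w(t)\le r^{3n/4}w(r)\qquad(0<t\le2r).\tag{6.1}$$
*Then $p>2$. Moreover, there is $B=B(A,p)$ such that, along this sequence and for every $L>0$,*
$$\limsup_n\int_0^Le^{-s/2}\,\frac{w(re^{-s/n})}{w(r)}\,ds\le B.\tag{6.2}$$

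*Proof.* For each $n$, normalize so that $r=1$, $w(1)=1$ and $d\nu=nt^{n-1}w(t)\,dt$. Then $w\ge1$ on $(0,1]$, and $d\nu\le nt^{n/4-1}dt$ on $(0,2]$.

Take $R=n^{-1/4}$, and put $k=K/K(1)$ and $z=\int k\,d\nu$. The function $k$ is supported in $(0,2)$. For large $n$ we have $\nu(S)\ge1-(1-R^2)^{n/2}\ge\frac12$. Hence
$$\|k\|_{L^{p'}(\nu)}\le2Az.\tag{6.3}$$

Since $u(t)\ge\sqrt{1-R^2}\to1$, (3.2) gives $(1-u)H(u)=(\frac12+o(1))n$ uniformly on $\{K>0\}$. We draw two conclusions from (3.3).

First, for $t\ge1$ we have $t-u\ge1-u$. So $k(t)\le t^{-n/3}$ for $t\ge1$ and large $n$, and therefore $\int_1^2k\,d\nu\le12$.

Second, let $t=e^{-s/n}$ with $0\le s\le L$. Then
$$1-u=\frac{R^2-(1-t)^2}{2t}\sim\frac1{2\sqrt n},\qquad\text{so}\qquad t-u\sim1-u .$$
It follows that
$$k(e^{-s/n})\to e^{s/2}\quad\text{uniformly for }0\le s\le L.\tag{6.4}$$

Now split the integral $z$ at $e^{-L_0/n}$ and at $1$. On the left part use Hölder's inequality and (6.3). On the middle part use Lemma 3.1(ii). This gives
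$$z\le2Az\,(4e^{-L_0/4})^{1/p}+4e^{L_0/2}+12 .$$
Choose $L_0=L_0(A,p)$ so that the first term is at most $z/2$. Then $z\le B:=8e^{L_0/2}+24$.

In the variable $s$ we have $d\nu=e^{-s}w(e^{-s/n})\,ds$. So $z\le B$ and (6.4) give (6.2). Likewise, (6.3), (6.4) and the bound $w\ge1$ on $(0,1]$ give
$$\int_0^Le^{(p'/2-1)s}ds\le(2AB)^{p'}\qquad\text{for every }L.$$
This forces $p'<2$. ∎

**Part (a).** If $\mu_N$ is locally finite, then $t^Nw(t)\le N\int_0^ts^{N-1}w(s)\,ds\to0$ as $t\to0$. Let $m=3n/4\ge N$.

Since (CS) fails, there is $a>0$ with $w(a)>4^mw(2a)$. Then $t^mw(t)<a^mw(a)$ on $[2a,4a]$. So the maximum of $t^mw(t)$ over $(0,4a]$ is attained at some $r<2a$, and this $r$ satisfies (6.1).

By Lemma 6.1, $[\mu_n]_2$ has no bounded subsequence. Theorem 1 gives $W_2(\mu_n)\to\infty$. The stated equivalence follows from interpolation and Theorem 2(a).

**Part (b).** Put $\psi(s)=\log w(e^s)$.

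Suppose first that (1.1) holds. By concavity, $\psi(y-2h)-\psi(y-h)$ is nondecreasing in $y\le\log b$. So $w(re^{-2h})\le Cw(re^{-h})$ for all $r\le b$ and $0<h\le1$. Integrating in $h$ gives left doubling at every $r\le b$, with constant $2C$. Theorem 2(b) and part (a) give $\mathcal P(w)=(2,\infty)$.

Conversely, suppose that $p\in\mathcal P(w)$. Since (CS) fails and $\psi$ is concave, $\psi(s)+ms\to-\infty$ as $s\to\pm\infty$, for every large real $m$. Let $s_m$ be a maximum point of this function. Then $s_m$ is nondecreasing in $m$, and by concavity $s_m\to\log b\in(-\infty,\infty]$.

Apply Lemma 6.1 with $r=\exp(s_{3n/4})$, and take $L=B+1$. Suppose that $s_{n/2}\le s_{3n/4}-L/n$. Then $\psi(s)+ns/2$ is nonincreasing on $[s_{3n/4}-L/n,\,s_{3n/4}]$. So the integrand in (6.2) is at least $1$, and the integral is at least $B+1$. This can happen for only finitely many $n$. Thus
$$s_{3n/4}-s_{n/2}\le L/n\qquad\text{for all large }n.$$
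Taking $n=\lfloor2m\rfloor$ gives $s_{5m/4}-s_m\le L/m$ for all large $m$. Summing a geometric series,
$$\log b-s_m\le5L/m.$$
In particular $b<\infty$. Dilate so that $b=1$.

For small $h>0$ take $m=5L/h$. Then $s_m\ge-h$, so $\psi(s)+ms$ is nondecreasing on $(-\infty,-h]$. This gives $\psi(-2h)\le\psi(-h)+5L$. For $h\le1$ bounded away from $0$, the ratio in (1.1) is bounded because $\psi$ is continuous on $(-\infty,0)$. So (1.1) holds. ∎

## 7. Proof of Theorem 4

**Boundedness for $p>p_\alpha$.** Here $\alpha<\frac12$. Put
$$a_1=\alpha n,\qquad a_2=n-2-a_1,\qquad d=a_2-a_1,\qquad\gamma=n-a_1.$$
For large $n$ we have $d>0$. Normalize so that $F(t)=t^\gamma$. By homogeneity we may take $r=1$.

Away from the origin, both functions $v_i(y)=|y|^{-a_i}$ solve the same equation $\Delta v=-a_1a_2|y|^{-2}v$. Let $m_i(R)$ be the mean of $v_i$ over $\partial B(e_1,R)$. Write the mean of $|y|^{-2}v_i$ over that sphere as $V_i(R)m_i(R)$. For $0<R<1$, Darboux's equation gives
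$$(R^{n-1}m_i')'=-a_1a_2R^{n-1}V_im_i .$$
Both $v_2/v_1$ and $|y|^{-2}$ decrease with $|y|$, so Chebyshev's integral inequality gives $V_2\ge V_1$. Therefore
$$\big(R^{n-1}(m_2'm_1-m_1'm_2)\big)'=-a_1a_2R^{n-1}(V_2-V_1)m_1m_2\le0 .$$
So $m_2/m_1$ is nonincreasing on $[0,1)$. It equals $1$ at $0$, hence $m_2\le m_1$ on $[0,1)$.

For $R>1$, the identity $|e_1+R\theta|=R\,|e_1+\theta/R|$ gives $m_i(R)=R^{-a_i}m_i(1/R)$. So $m_2\le m_1$ there too. Integrating over spheres, we obtain for every $R$
$$\int K(t)\,t^{-d}\,d\nu(t)\le Z.$$

Let $t\le e^{-1/n}$. The interval $[t,te^{1/n}]$ has $\nu$-measure at least $t^\gamma/2$. On it, $K\ge e^{-1/2}K(t)$ by Lemma 3.1(ii). Restricting the last integral to this interval gives $Y(t)\le Ct^{d-\gamma}$. Hence
$$\int_{[0,r_1]}Y^{p'}d\nu\le C^{p'}\int_0^1v^{-p'(1-d/\gamma)}\,dv .$$
Since $d/\gamma\to1/p_\alpha>1/p$, the right side is bounded for large $n$. Lemma 4.1, Theorem 1 and interpolation finish this part.

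**Unboundedness for $p<p_\alpha$.** Put $\alpha'=\alpha+(1-\alpha)/p$. The condition $p<p_\alpha$ is equivalent to $\alpha+\alpha'>1$.

Fix $\tau>0$, and let $B=B(e_1,\tau/\sqrt n)$ with $n\ge4\tau^2$. Test $M_{\mu_n}$ on $|y|^{-(1-\alpha)n/p}\mathbf 1_{\{1/E<|y|<E\}}$ and let $E\to\infty$. By homogeneity,
$$\|M_{\mu_n}\|_{L^p\to L^p}\ge\frac{\int_B|y|^{-\alpha'n}dy}{\int_B|y|^{-\alpha n}dy}.$$

Write $y=e_1+\tau z/\sqrt n$, with $z$ uniform in the unit ball. Then $\sqrt nz_1$ converges in law to a standard Gaussian $\xi$, and $|z|\to1$ in probability. Hence $n\log|y|$ converges in law to $\tau\xi+\tau^2/2$.

Also $n\log|y|\ge-2\tau\sqrt n|z_1|$, and the variables $\sqrt nz_1$ are uniformly sub-Gaussian. By uniform integrability, for each $a>0$ the mean of $|y|^{-an}$ over $B$ tends to $\exp(\tau^2a(a-1)/2)$. Therefore
$$\liminf_n\|M_{\mu_n}\|_{L^p\to L^p}\ge\exp\Big(\frac{\tau^2}2(\alpha'-\alpha)(\alpha'+\alpha-1)\Big).$$
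Now let $\tau\to\infty$. ∎

## 8. Proof of Theorem 5

In this section $\approx$ denotes comparability with constants depending only on $\beta$. Convolving $\log w(e^s)$ with a fixed bump function gives a smooth function $\psi$ such that
$$|\psi'|\le a=a(\beta),\qquad w(t)\approx e^{\psi(\log t)}\ \text{ a.e.}$$
Assume $\eta:=a/n\le\frac12$, and define
$$\rho(t)=e^{\psi(\log t)/n},\qquad\Psi(x)=\rho(|x|)\,x,\qquad\Psi(0)=0.$$
Then $\Psi$ is a homeomorphism of $\mathbb R^n$, with Jacobian $\rho(|x|)^n\big(1+\psi'(\log|x|)/n\big)\approx w(|x|)$. So $\mu_n(E)\approx|\Psi(E)|$ for all Borel sets $E$.

For $0<|y|\le|x|$ we have
$$\big|\Psi(x)-\Psi(y)-\rho(|x|)(x-y)\big|\le\rho(|x|)\Big(\frac{|x|^\eta}{|y|^\eta}-1\Big)|y|\le\eta\,\rho(|x|)\,|x-y| .$$
Fix $x\ne0$ and put $g(R)=R\,\rho(|x|+R)$. This function is strictly increasing. For every $y$, the number $|x|+|x-y|$ lies between $\max(|x|,|y|)$ and three times that maximum. Applying the last display, with $x$ and $y$ interchanged if necessary, gives
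$$e^{-4\eta}g(|x-y|)\le|\Psi(x)-\Psi(y)|\le e^{4\eta}g(|x-y|).$$
Consequently
$$B\big(\Psi(x),e^{-4\eta}g(R)\big)\subset\Psi(B(x,R))\subset B\big(\Psi(x),e^{4\eta}g(R)\big).$$
The volumes of these two balls have ratio $e^{8a}$, and $g$ maps $(0,\infty)$ onto itself. Therefore
$$M_{\mu_n}f(x)\approx M(f\circ\Psi^{-1})(\Psi(x)),$$
where $M$ is the maximal operator of Lebesgue measure. Together with $\mu_n(E)\approx|\Psi(E)|$, this shows that the two weak $(1,1)$ norms are comparable. ∎
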